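\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\eb{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ber}{ber}
\DeclareMathOperator{\bei}{bei}
\DeclareMathOperator{\kei}{kei}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Agmon inequality on arbitrary domains]{Best constants and extremals for the Agmon inequality on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best domain-independent constant in the Agmon inequality for the Dirichlet Laplacian in two and three dimensions. It is strictly larger than the constant of the whole space. It is attained on balls, and no other bounded Lipschitz domain has the same constant. We also find the optimal bound for the maximum of a function when the $L^2$-norms of the function, its gradient and its Laplacian are all prescribed. At an explicit threshold, the extremal domain for this bound changes from the whole space to a ball.
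\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
We consider the Agmon inequality (see \cite{Ag,Te})
\begin{equation}\label{1.ag}
\|u\|_{L^\infty}^2\le c_\Omega\|u\|^{2-d/2}\|\Delta u\|^{d/2},\qquad
u\in D_\Omega:=\{u\in H^1_0(\Omega):\ \Delta u\in L^2(\Omega)\},
\end{equation}
where $\Omega$ is an arbitrary open subset of $\R^d$, $d=2,3$, and $c_\Omega$ is the best constant. Throughout, $\|\cdot\|$ is the $L^2$-norm, functions may be complex-valued, $\Delta u$ is computed inside $\Omega$, and both $u$ and $\Delta u$ are then extended by zero. This inequality is a standard tool for estimating nonlinear terms in evolution equations. When the boundary is rough, or when explicit bounds are required, one needs the value of
$$
C_d:=\sup_{\Omega\subset\R^d}c_\Omega .
$$

For the whole space the Fourier transform gives (see \cite{Il})
\begin{equation}\label{1.free}
c_{\R^2}=\frac14,\qquad c_{\R^3}=\frac1{\sqrt2\,3^{3/4}\pi}\approx0.09874 .
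\end{equation}
These constants remain valid for $u\in H^2_0(\Omega)$. However, the extension by zero of a function from $D_\Omega$ usually has a jump in its gradient, and the Fourier argument does not apply to it.

For two related inequalities this difficulty was overcome by Xie \cite{X1,X2,X3}, who proved the sharp bounds
\begin{equation}\label{1.xie}
\|u\|^2_{L^\infty}\le\frac1{2\pi}\big(\|u\|\|\Delta u\|+\|\nabla u\|^2\big)\ \ (d=2),\qquad
\|u\|^2_{L^\infty}\le\frac1{2\pi}\|\nabla u\|\|\Delta u\|\ \ (d=3)
\end{equation}
on every open set; see also \cite{LM} for more general operators. Since $\|\nabla u\|^2\le\|u\|\|\Delta u\|$, it follows that
\begin{equation}\label{1.old}
\frac14\le C_2\le\frac1\pi\approx0.31831,\qquad 0.09874\approx c_{\R^3}\le C_3\le\frac1{2\pi}\approx0.15915 .
\end{equation}
The upper bound for $C_3$ is Corollary 1 of \cite{X2}, where it is pointed out that the constant is not optimal. To our knowledge, the values of $C_2$ and $C_3$ have remained unknown.

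The proof of \eqref{1.xie} rests on the fact that the Green function of $-\Delta+\mu$, $\mu>0$, is largest for the whole space. The operator associated with \eqref{1.ag} is $\Delta^2+1$. Its fundamental solution changes sign, and no such comparison is available. The boundary can in fact increase the constant. Zelik and Ilyin \cite{ZI}, who developed a general Green function approach to pointwise interpolation inequalities, solved the one-dimensional problem by explicit computation and found that the constant of an interval is $\coth(\pi/2)$ times that of the line.

Our first result determines $C_d$:
\begin{equation}\label{1.C}
C_2=\frac14-\frac{\ker r_0}{\pi\bei r_0}\approx0.26233,\qquad
C_3=\frac{\coth\nu}{\sqrt2\,3^{3/4}\pi}\approx0.10050 .
\end{equation}
Here $\ber,\bei,\ker$ are the Kelvin functions, $r_0\approx2.84892$ is the first positive zero of $\ber$, and $\nu\approx2.36502$ is the first positive root of $\tan\nu+\tanh\nu=0$. The extremal function is unique up to the symmetries of the problem, and among bounded Lipschitz domains only balls satisfy $c_\Omega=C_d$. Decimal values are given for orientation only; no proof depends on them.

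Our second result contains both \eqref{1.xie} and \eqref{1.C}. Put
$$
\eta(u):=\frac{\|\nabla u\|^2}{\|u\|\|\Delta u\|}\in(0,1]
$$
and let $\Theta$ be the least function such that
\begin{equation}\label{1.theta}
\|u\|^2_{L^\infty}\le\Theta(\eta(u))\,\|u\|^{2-d/2}\|\Delta u\|^{d/2}
\end{equation}
for all $\Omega$ and all $u\in D_\Omega\setminus\{0\}$. Optimal functions of this kind, and their parametrisation by a Lagrange multiplier, were studied for two norms on a torus in \cite{BDZ} and for more general operators in \cite{ZI}. In \eqref{1.theta} there are three norms, and the domain is also unknown. The value $\eta=1$ corresponds to eigenfunctions, for which the sharp bound is due to Chiti \cite{Ch}. We compute $\Theta$ on the whole remaining interval $(0,1)$. Two regimes occur, separated by
\begin{equation}\label{1.star}
\eta_*=\tfrac12\ \ (d=2),\qquad \eta_*=\tfrac1{\sqrt5}\ \ (d=3).
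\end{equation}
For $\eta\le\eta_*$ the whole space is extremal, and the classical comparison argument suffices. For $\eta>\eta_*$ it is not extremal, and equality in \eqref{1.theta} is attained on a ball.

The new ingredient is a substitute for the comparison of Green functions at a non-real value $z$ of the spectral parameter. There is a radius for which the Green function of $-\Delta-z$ in a ball, with pole at the centre, has positive real and imaginary parts, and the real part vanishes to second order on the boundary. This real part can be used as a test function in Kato's inequality, whatever the domain $\Omega$ is, and the resulting estimate is sharp.

In Section \ref{s2} we construct this radius, and in Section \ref{s3} we derive the estimate. The constants \eqref{1.C} and the characterisation of balls are obtained in Section \ref{s4}, and the function $\Theta$ is found in Section \ref{s5}. The explicit computations for the ball are collected in the Appendix.

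\section{The Green function of a ball: the critical radius}\label{s2}
In this section we fix $z=\lambda+i\kappa$ with $\lambda\in\R$, $\kappa>0$, and write $k=\sqrt z=p+iq$ with $p,q>0$. We denote by $B_R$ the ball of radius $R$ centred at the origin and by $\omega$ the area of the unit sphere. The fundamental solution of $-\Delta$ is $\Gamma(r)=\frac1{2\pi}\log\frac1r$ for $d=2$ and $\Gamma(r)=\frac1{4\pi r}$ for $d=3$.

Radial solutions of $-\Delta y=zy$ satisfy $(r^{d-1}y')'=-zr^{d-1}y$, and hence
\begin{equation}\label{2.flux}
\big(r^{d-1}\Im(\bar yy')\big)'=-\kappa r^{d-1}|y|^2 .
\end{equation}
The regular solution with $j(0)=1$ is $j(r)=J_0(kr)$ for $d=2$ and $j(r)=\frac{\sin kr}{kr}$ for $d=3$.

\begin{lemma}\label{L.phase}
The function $j$ has no zeros on $[0,\infty)$. If $j=|j|e^{-i\vartheta}$ with $\vartheta$ continuous and $\vartheta(0)=0$, then $\vartheta'>0$ for $r>0$ and $\vartheta(r)\to\infty$ as $r\to\infty$. The radius $R=R(z)$ defined by
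$$
\vartheta(R)=\pi/2
$$
is the first zero of $\Re j$. It depends smoothly on $z$ and satisfies $R>\pi/(2p)$.
\end{lemma}
\begin{proof}
By \eqref{2.flux},
$$
r^{d-1}\Im(\bar jj')=-\kappa\int_0^rs^{d-1}|j|^2\,ds<0 .
$$
So $j\ne0$, and $\vartheta'=-\Im(\bar jj')/|j|^2>0$. Since $j(r)\sim Cr^{-(d-1)/2}e^{-ikr}$ at infinity with $C\neq0$, we have $\vartheta(r)=pr+O(1)$. Thus $R$ is well defined and is the first zero of $\Re j=|j|\cos\vartheta$. This zero is simple, so it depends smoothly on $z$.

Finally, $j(r)$ is the mean of $\cos(kr\theta_1)$ over $\theta$ in the unit sphere. Therefore $\Re j(r)$ is the mean of $\cos(pr\theta_1)\cosh(qr\theta_1)$, which is positive for $pr\le\pi/2$.
\end{proof}

We now introduce the function
\begin{equation}\label{2.G}
G(r):=j(r)\int_r^R\frac{ds}{\omega s^{d-1}j(s)^2},\qquad 0<r\le R .
\end{equation}
It solves the radial equation and vanishes at $r=R$. Since $j=1+O(r^2)$ and $j'=O(r)$, there is $g\in\mathbb C$ such that
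\begin{equation}\label{2.sing}
G(r)=\Gamma(r)+g+o(1),\qquad \omega r^{d-1}G'(r)=-1+O(r^d\Gamma(r))\qquad (r\to0).
\end{equation}
Thus $G(|x|)$ belongs to $L^2(B_R)$ and solves $(-\Delta-z)G=\delta$ in $B_R$. We extend it by zero to $\R^d$ and put
$$
b:=\Re G,\qquad w:=\Im G,\qquad M=M(z):=w(0)=\Im g .
$$

\begin{lemma}\label{L.ball}
The functions $b$ and $w$ are positive for $0<r<R$, and $b'(R)=0>w'(R)$. Moreover, $w\in D_{B_R}$ and
\begin{align}
(-\Delta-\lambda)w&=\kappa b\quad\text{in }B_R,\label{2.w}\\
(-\Delta-\lambda)b+\kappa w&=\delta\quad\text{in }\mathcal D'(\R^d),\label{2.b}\\
\kappa\big(\|b\|^2+\|w\|^2\big)&=M.\label{2.norm}
\end{align}
\end{lemma}
\begin{proof}
Since $j(R)=-i|j(R)|$, formula \eqref{2.G} gives
\begin{equation}\label{2.der}
-G'(R)=\frac{i}{\omega R^{d-1}|j(R)|},
\end{equation}
so $b'(R)=0>w'(R)$. Next,
$$
G(r)=|j(r)|\int_r^R\frac{e^{i(2\vartheta(s)-\vartheta(r))}}{\omega s^{d-1}|j(s)|^2}\,ds ,
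$$
and $0<2\vartheta(s)-\vartheta(r)<\pi$ for $0<r<s<R$. Hence $w>0$ on $(0,R)$, and we may take $\arg G\in(0,\pi)$ there. Integrating \eqref{2.flux} over $(r,R)$, we find
\begin{equation}\label{2.fluxG}
\omega r^{d-1}\Im(\bar GG')=\kappa\int_{r<|x|<R}|G|^2\,dx>0 .
\end{equation}
So $\arg G$ is strictly increasing. By \eqref{2.der} it tends to $\pi/2$ as $r\to R$. Therefore $\arg G<\pi/2$, that is, $b>0$ on $(0,R)$.

Inside $B_R$, equations \eqref{2.w} and \eqref{2.b} are the imaginary and real parts of $(-\Delta-z)G=\delta$. As $b(R)=b'(R)=0$, the extension of $b$ by zero creates no boundary term, and \eqref{2.b} holds in all of $\R^d$. The function $w$ is bounded, is smooth up to $\partial B_R$ away from the origin, vanishes on $\partial B_R$, and has $\Delta w\in L^2(B_R)$. Thus $w\in D_{B_R}$.

Finally, let $r\to0$ in \eqref{2.fluxG}. By \eqref{2.sing} the left-hand side equals $\Im g+o(1)+O(r^d\Gamma(r)^2)$, which tends to $M$. This proves \eqref{2.norm}.
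\end{proof}

\begin{remark}
For $z=i$ and $d=2$, the function $w$ solves $\Delta^2w+w=\delta$ in $B_R$ with $w=\Delta w=\partial_r\Delta w=0$ on the boundary. A radial free boundary problem of this form is known in the mechanics of plates resting on a foundation that reacts only to compression; see \cite{We}.
\end{remark}

\section{A pointwise estimate on arbitrary domains}\label{s3}
Let $A=-\Delta$ be the Dirichlet Laplacian in an open set $\Omega$. It is self-adjoint on $D_\Omega$, and its semigroup is dominated by the heat semigroup of $\R^d$ (see \cite{Da}):
\begin{equation}\label{3.dom}
|e^{-sA}f|\le e^{s\Delta}|f|\quad\text{a.e.},\qquad f\in L^2(\Omega),\ s>0 .
\end{equation}
We need a form of Kato's inequality \cite{Ka} in which the test function is allowed to cross $\partial\Omega$. Its derivation from \eqref{3.dom} is standard (cf. \cite{Si}), and we include it for completeness.

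\begin{lemma}\label{L.kato}
Let $u\in D_\Omega$, $\lambda\in\R$ and $0\le\varphi\in C_0^\infty(\R^d)$. Then
$$
\int_{\R^d}|u|\,(-\Delta-\lambda)\varphi\,dx\le\int_\Omega|(A-\lambda)u|\,\varphi\,dx .
$$
\end{lemma}
\begin{proof}
Let $\sigma=u/|u|$ where $u\ne0$, and $\sigma=0$ elsewhere. By \eqref{3.dom},
$$
|u|-e^{s\Delta}|u|\le\Re\big(\bar\sigma(u-e^{-sA}u)\big)\quad\text{a.e. in }\R^d .
$$
Multiply by $\varphi/s$, integrate, move $e^{s\Delta}$ onto $\varphi$ and let $s\to0$. This gives $-\int|u|\Delta\varphi\le\int\Re(\bar\sigma Au)\varphi$. It remains to subtract $\lambda\int|u|\varphi=\lambda\int\bar\sigma u\varphi$ from both sides.
\end{proof}

The following theorem is the basis of all our results.

\begin{theorem}\label{T.main}
Let $z=\lambda+i\kappa$, $\kappa>0$. For every open set $\Omega\subset\R^d$ and every $u\in D_\Omega$,
\begin{equation}\label{3.main}
\|u\|^2_{L^\infty}\le\frac{M(z)}\kappa\Big(\|\Delta u+\lambda u\|^2+\kappa^2\|u\|^2\Big).
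\end{equation}
Equality holds for $\Omega=B_{R(z)}$ and $u=w$. Conversely, if equality holds, then $u=\gamma w(\cdot-x_0)$ a.e. for some $\gamma\in\mathbb C$ and $x_0\in\R^d$.
\end{theorem}
\begin{proof}
Put $f=(A-\lambda)u$ and let $0\le\psi\in C_0^\infty(\R^d)$. By Lemma \ref{L.ball}, the function $\varphi=b*\psi$ is nonnegative, smooth and compactly supported, and
$$
(-\Delta-\lambda)\varphi=\psi-\kappa\,w*\psi .
$$
Since $b$ and $w$ are even, Lemma \ref{L.kato} gives $\int|u|\psi\le\int F\psi$, where
\begin{equation}\label{3.F}
F:=b*|f|+\kappa\,w*|u| .
\end{equation}
As $\psi$ is arbitrary, $|u|\le F$ a.e. By the Cauchy--Schwarz inequality and \eqref{2.norm},
\begin{equation}\label{3.CS}
F(x)^2\le\big(\|b\|^2+\|w\|^2\big)\big(\|f\|^2+\kappa^2\|u\|^2\big)=\frac M\kappa\big(\|f\|^2+\kappa^2\|u\|^2\big),
\end{equation}
which proves \eqref{3.main}. For $u=w$ we have $f=\kappa b$, so the right-hand side of \eqref{3.main} equals $M^2=w(0)^2$, and equality holds.

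Assume now that equality holds for some $u\ne0$. The function $F$ is continuous and tends to zero at infinity, being a sum of convolutions of $L^2$-functions. It therefore has a maximum point, which we move to the origin. Then \eqref{3.CS} is an equality at $x=0$, so $|u|=aw$ and $|f|=a\kappa b$ for some $a>0$. Using \eqref{2.w}, we obtain
$$
\|\nabla u\|^2=\lambda\|u\|^2+\Re\int f\bar u\,dx\le a^2\Big(\lambda\|w\|^2+\kappa\int bw\,dx\Big)=a^2\|\nabla w\|^2=\big\|\nabla|u|\big\|^2 .
$$
The extension of $u$ by zero belongs to $H^1(\R^d)$, and $w$ is continuous and positive in $B_R$. Hence $\sigma=u/(aw)\in H^1_{loc}(B_R)$ and $|\nabla u|^2=|\nabla|u||^2+|u|^2|\nabla\sigma|^2$ in $B_R$. It follows that $\sigma$ is constant, which finishes the proof.
\end{proof}

In spectral terms, the theorem says that the imaginary part of the Green function on the diagonal is largest at the centre of the ball $B_{R(z)}$.

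\begin{corollary}
Let $\phi_n$ be orthonormal Dirichlet eigenfunctions of $\Omega$ with eigenvalues $\lambda_n$. Then, for all $x\in\Omega$ and $\Im z>0$,
$$
\Im\sum_n\frac{|\phi_n(x)|^2}{\lambda_n-z}\le M(z),
$$
where the imaginary part is taken termwise. Equality holds for a complete system in $B_{R(z)}$ at $x=0$.
\end{corollary}
\begin{proof}
Apply \eqref{3.main} to a finite sum $u=\sum\overline{\phi_n(x)}\phi_n/|\lambda_n-z|^2$. Both $u(x)$ and $\|(A-z)u\|^2$ are equal to $S=\sum|\phi_n(x)|^2/|\lambda_n-z|^2$, so $\kappa S\le M$. In the ball, $\int G\bar\phi_n\,dx=\overline{\phi_n(0)}/(\lambda_n-z)$, and equality follows from \eqref{2.norm} and the Parseval identity.
\end{proof}

\section{The best constant in the Agmon inequality}\label{s4}
In this section $z=i$, and $R$, $M$, $b$, $w$ correspond to this value.

\begin{theorem}\label{T.agmon}
The constants $C_d=\sup_\Omega c_\Omega$ are given by \eqref{1.C}, and $C_d>c_{\R^d}$. Inequality \eqref{1.ag} with the constant $C_d$ becomes an equality for $u=w$ in $B_R$. Every function giving equality has the form $\gamma w(\ell(x-x_0))$ with $\gamma\in\mathbb C$, $\ell>0$, $x_0\in\R^d$.
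\end{theorem}
\begin{proof}
Apply \eqref{3.main} to the function $u(\ell x)$ in the domain $\ell^{-1}\Omega$ and minimise over $\ell>0$:
\begin{equation}\label{4.scale}
\|u\|_{L^\infty}^2\le M\min_{\ell>0}\big(\ell^{4-d}\|\Delta u\|^2+\ell^{-d}\|u\|^2\big)=\frac{4M}{d^{d/4}(4-d)^{1-d/4}}\|u\|^{2-d/2}\|\Delta u\|^{d/2}.
\end{equation}
Equality holds here if and only if it holds in \eqref{3.main} for some dilation of $u$. By Theorem \ref{T.main}, the constant in \eqref{4.scale} is therefore $C_d$, and the extremals are as stated. Thus $C_2=2M$ and $C_3=4M/3^{3/4}$, and \eqref{1.C} follows from formula \eqref{A.i} of the Appendix.

The constant $c_{\R^d}$ is attained in $H^2(\R^d)$, namely on the function with Fourier transform $(1+|\xi|^4)^{-1}$. On the other hand, $w\notin H^2(\R^d)$ because $w'(R)\ne0$. Hence $c_{\R^d}<C_d$.
\end{proof}

Theorem \ref{T.agmon} does not by itself exclude other domains with $c_\Omega=C_d$ on which the constant is not attained. The next result rules them out in the Lipschitz class.

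\begin{theorem}\label{T.rigid}
Let $\Omega$ be a bounded connected open set with Lipschitz boundary. Then $c_\Omega=C_d$ if and only if $\Omega$ is a ball.
\end{theorem}
\begin{proof}
For a ball this follows from Theorem \ref{T.agmon}. Conversely, let $c_\Omega=C_d$ and take a maximising sequence for \eqref{1.ag}. We dilate each member so that the minimum in \eqref{4.scale} is at $\ell=1$, normalise it, and translate it so that the function \eqref{3.F} has its maximum at the origin. This gives domains $\Omega_n=\ell_n(\Omega-y_n)$ and functions $v_n\in D_{\Omega_n}$ such that
$$
\|\Delta v_n\|^2+\|v_n\|^2=M,\qquad \int\big(b|\Delta v_n|+w|v_n|\big)\,dx\ge\|v_n\|_{L^\infty}\to M .
$$
By \eqref{2.norm},
$$
\big\||\Delta v_n|-b\big\|^2+\big\||v_n|-w\big\|^2\le2M-2\|v_n\|_{L^\infty}\to0 .
$$
We deduce two properties:
\begin{equation}\label{4.two}
|B_R\setminus\Omega_n|\to0,\qquad \dist(e,\R^d\setminus\Omega_n)\to0\quad\text{for every }e\in\partial B_R .
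\end{equation}
The first holds because $w>0$ in $B_R$ and $v_n=0$ outside $\Omega_n$. If the second fails, then along a subsequence a fixed ball centred at $e$ lies in $\Omega_n$. By interior regularity, $v_n$ is bounded in $H^2$ on a smaller ball. A weak limit $v$ belongs to $H^2$ there and satisfies $|v|=w$, so it vanishes for $|x|>R$. On almost every ray through the origin passing near $e$, we then have $|v|=O((R-r)^{3/2})$ as $r\uparrow R$. This contradicts $w'(R)\ne0$.

By the first property, $\ell_n$ is bounded away from zero and $y_n$ is bounded. Passing to a subsequence, we may assume that $y_n\to y$ and $\ell_n\to\ell\in(0,\infty]$.

Suppose that $\ell=\infty$. Then \eqref{4.two} shows that $y\in\partial\Omega$. Since the boundary is Lipschitz, there is an open truncated cone $K$ with vertex at the origin such that $x+K$ lies outside $\Omega$ for all $x\notin\Omega$ close to $y$. Choose $e\in\partial B_R$ so that $-e$ points along the axis of $K$, and take $e_n\notin\Omega_n$ with $e_n\to e$. For large $n$ the cone $e_n+\ell_nK$ lies outside $\Omega_n$, and the measure of its intersection with $B_R$ is bounded away from zero. This contradicts \eqref{4.two}.

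Thus $\ell<\infty$. Let $B$ be the ball of radius $R/\ell$ centred at $y$. By \eqref{4.two}, $|B\setminus\Omega|=0$ and $\partial B\cap\Omega=\varnothing$. Since $\Omega$ is connected, $\Omega\subset B\subset\bar\Omega$. A Lipschitz domain is the interior of its closure, so $\Omega=B$.
\end{proof}

\section{Conditional extremals and the optimal function $\Theta$}\label{s5}
We now turn to \eqref{1.theta}. We treat the constraint on $\|\nabla u\|$ by a Lagrange multiplier $t<1$ and set
\begin{equation}\label{5.E}
Q_t(u):=\|\Delta u\|^2-2t\|\nabla u\|^2+\|u\|^2,\qquad
E(t):=\inf\big\{Q_t(u):\ \Omega\subset\R^d,\ u\in D_\Omega,\ \|u\|_{L^\infty}=1\big\}.
\end{equation}
Note that $Q_t(u)=\|P_t(A)^{1/2}u\|^2$, where the polynomial $P_t(\mu)=\mu^2-2t\mu+1$ is positive on $[0,\infty)$.

Let $E_0(t)$ be the same infimum taken over $\Omega=\R^d$ only. The Cauchy--Schwarz inequality in Fourier space shows that $E_0(t)=1/U_t(0)$, where
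$$
U_t(x):=\frac1{(2\pi)^d}\int_{\R^d}\frac{e^{ix\cdot\xi}}{P_t(|\xi|^2)}\,d\xi ,
$$
and that all minimisers are multiples of translates of $U_t$. The function $E_0$ is real analytic on $(-\infty,1)$, and elementary integration gives
\begin{equation}\label{5.E0}
E_0(t)=4\pi\sqrt{2-2t}\ \ (d=3),\qquad
E_0(t)=\begin{cases}4\pi\dfrac{\sinh\beta}\beta,&t=-\cosh\beta,\\[2mm]4\pi\dfrac{\sin\alpha}{\pi-\alpha},&t=\cos\alpha\end{cases}\ \ (d=2).
\end{equation}
Here and below $\beta\ge0$ and $0<\alpha<\pi$, and values at $\beta=0$ are understood as limits.

\begin{lemma}\label{L.E}
The infimum \eqref{5.E} is attained for every $t<1$. More precisely:

{\rm(a)} if $t\le-1$, then $E(t)=E_0(t)$, and a minimiser is $u_t:=U_t/U_t(0)$ in $\R^d$;

{\rm(b)} if $t=\cos\alpha$, then $E(t)=\sin\alpha/M(e^{i\alpha})$, and a minimiser is $u_t:=w/M$ in $B_R$, where $w,M,R$ correspond to $z=e^{i\alpha}$.

The function $E$ is concave and continuously differentiable on $(-\infty,1)$.
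\end{lemma}
\begin{proof}
Part (b) is Theorem \ref{T.main}, because $Q_t(u)=\|\Delta u+\lambda u\|^2+\kappa^2\|u\|^2$ for $\lambda=\cos\alpha$, $\kappa=\sin\alpha$.

Part (a) is the classical comparison with the whole space, as in \cite{X2,ZI}. For $t=-\cosh\beta$ we have $P_t(\mu)=(\mu+e^\beta)(\mu+e^{-\beta})$. Hence $1/P_t(\mu)=\int_0^\infty h(s)e^{-s\mu}ds$, where $h\ge0$ is the convolution of two exponentials. By \eqref{3.dom},
$$
\|P_t(A)^{-1/2}\|^2_{L^2\to L^\infty}=\|P_t(A)^{-1}\|_{L^1\to L^\infty}\le\int_0^\infty h(s)(4\pi s)^{-d/2}\,ds=U_t(0).
$$
So $E\ge E_0$, and the opposite inequality is trivial.

The function $E$ is concave as an infimum of affine functions. It is smooth for $t\ne-1$ by \eqref{5.E0}, Lemma \ref{L.phase} and the formulas of the Appendix. As $t\downarrow-1$ we have $p=\cos\frac\alpha2\to0$, $q=\sin\frac\alpha2\to1$, $1+t=2p^2$ and $R>\pi/(2p)$. Formulas \eqref{A.3} and \eqref{A.2}, together with $K_0(s)/I_0(s)\sim\pi e^{-2s}$ for large $s$ near the positive axis (see \cite{Wa}), give
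$$
\frac1{E(t)}-\frac1{E_0(t)}=O\big(p^{-1}e^{-2qR}\big)=o(1+t).
$$
Thus $E$ is differentiable at $t=-1$ as well. A differentiable concave function is of class $C^1$.
\end{proof}

The three norms of the minimiser can be recovered from $E$.

\begin{lemma}\label{L.XYZ}
The quantities $X=\|u_t\|^2$, $Y=\|\nabla u_t\|^2$, $Z=\|\Delta u_t\|^2$ are given by
\begin{equation}\label{5.XYZ}
Y=-\tfrac12E'(t),\qquad X=\big(1-\tfrac d4\big)E(t)+tY,\qquad Z=\tfrac d4E(t)+tY .
\end{equation}
\end{lemma}
\begin{proof}
We have $E(s)\le Z-2sY+X$ for all $s<1$, with equality at $s=t$. This gives the first formula and the identity $X+Z=E+2tY$. Furthermore,
$$
Q_t(u_t(\ell\,\cdot))=\ell^{4-d}Z-2t\ell^{2-d}Y+\ell^{-d}X
$$
is minimal at $\ell=1$. Hence $(4-d)Z-2t(2-d)Y-dX=0$. Solving these two linear equations for $X$ and $Z$, we obtain \eqref{5.XYZ}.
\end{proof}

We can now describe $\Theta$.

\begin{theorem}\label{T.theta}
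Let $X,Y,Z$ be given by \eqref{5.XYZ}. The function $\eta(t):=Y/\sqrt{XZ}$ is an increasing homeomorphism of $(-\infty,1)$ onto $(0,1)$, the value $\eta(-1)$ is the number $\eta_*$ from \eqref{1.star}, and
\begin{equation}\label{5.theta}
\Theta(\eta(t))=X^{d/4-1}Z^{-d/4}.
\end{equation}
Equality in \eqref{1.theta} holds for $u_t$. For $\eta\in(\eta_*,1)$ the extremal is unique up to multiplication by a constant, dilations and translations, and it is supported on a ball. For $\eta\le\eta_*$ we have
\begin{gather}
\Theta(\eta)=\frac1{2\pi}\sqrt{\eta(1-\eta^2)}\qquad(d=3),\label{5.d3}\\
\Theta=\frac{\beta^2\sinh\beta}{2\pi(\sinh\beta\cosh\beta-\beta)},\qquad
\eta=\frac{\beta\cosh\beta-\sinh\beta}{\sinh\beta\cosh\beta-\beta},\quad\beta\ge0\qquad(d=2).\label{5.d2}
\end{gather}
\end{theorem}
\begin{proof}
\emph{Step 1: the bound.} Both $\eta(u)$ and inequality \eqref{1.theta} are invariant under the scalings $u\mapsto\gamma u(\ell\,\cdot)$. Let $\eta(u)=\eta(t)$. After scaling we may assume that $\|u\|^2=X$ and $\|\Delta u\|^2=Z$. Then $\|\nabla u\|^2=Y$, so $Q_t(u)=E(t)$. By the definition of $E$, this implies $\|u\|_{L^\infty}\le1$, with equality exactly when $u$ is a minimiser in \eqref{5.E}. This proves \eqref{5.theta}. For $t>-1$, uniqueness follows from Theorem \ref{T.main}.

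\emph{Step 2: the range of $\eta$.} By Lemma \ref{L.E}, $\eta(t)$ is continuous. Let $t\le-1$. For $d=3$, formulas \eqref{5.E0} and \eqref{5.XYZ} give
$$
X=Y=\frac{2\pi}s,\qquad Z=\frac{2\pi(1+s^2)}s,\qquad \eta^2=\frac1{1+s^2},\qquad s:=\sqrt{2-2t},
$$
and for $d=2$ they give
$$
X=Z=\frac{2\pi(\sinh\beta\cosh\beta-\beta)}{\beta^2\sinh\beta},\qquad Y=\frac{2\pi(\beta\cosh\beta-\sinh\beta)}{\beta^2\sinh\beta}.
$$
From this we read off \eqref{5.d3}, \eqref{5.d2}, the value $\eta(-1)=\eta_*$, and the limit $\eta(t)\to0$ as $t\to-\infty$.

Now let $t\to1$. Then $0\le E\le E_0\to0$, while $Y=-E'/2$ is positive and nondecreasing by concavity. So $E/Y\to0$. By \eqref{5.XYZ}, both $X/Y$ and $Z/Y$ tend to $1$, and hence $\eta(t)\to1$.

\emph{Step 3: injectivity.} Suppose that $\eta(t_1)=\eta(t_2)$ with $t_1<t_2$. By Step 1, a scaled copy $v=\gamma u_{t_1}(\ell\,\cdot)$ is a minimiser of $Q_{t_2}$. Then $v$ is a multiple of a translate of $u_{t_2}$. For $t_2>-1$ this follows from Theorem \ref{T.main}. For $t_2\le-1$ we have $v\in H^2(\R^d)$, and it follows from uniqueness in the whole space. Both functions are radial and square integrable, so the translation is trivial.

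Each $u_t$ solves $P_t(-\Delta)u_t=0$ in a punctured neighbourhood of the origin. In such a neighbourhood we therefore have
$$
\Delta^2v+2t_1\ell^2\Delta v+\ell^4v=0=\Delta^2v+2t_2\Delta v+v .
$$
Near the origin $v$ is bounded and $\Delta v$ is unbounded. For $t_2>-1$ this is seen from \eqref{2.w}. For $t_2=-\cosh\beta$ it holds because $(-\Delta+e^\beta)U_{t_2}$ is the fundamental solution of $-\Delta+e^{-\beta}$. Subtracting the two equations, we get $t_1\ell^2=t_2$ and $\ell^4=1$, a contradiction. Thus $\eta(t)$ is injective, and by Step 2 it is an increasing homeomorphism onto $(0,1)$.
\end{proof}

\begin{corollary}\label{C.thr}
Let $\eta\in(0,1)$. The optimal constant in \eqref{1.theta} for $\Omega=\R^d$ is valid on all open sets if and only if $\eta\le\eta_*$. In particular, for $d=3$ the refinement
$$
\|u\|^2_{L^\infty}\le\frac1{2\pi}\|\nabla u\|\|\Delta u\|\sqrt{1-\eta(u)^2}
$$
of Xie's inequality holds on every open set if $\eta(u)^2\le1/5$, and it fails on a ball for every prescribed value $\eta(u)^2\in(1/5,1)$.
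\end{corollary}
\begin{proof}
Lemma \ref{L.XYZ} and Steps 1 and 2 above apply to the problem in the whole space, with $E_0$ in place of $E$ for all $t<1$. So the optimal constant for $\R^d$ is attained in $H^2(\R^d)$ for every $\eta\in(0,1)$, and for $d=3$ it is given by the right-hand side of \eqref{5.d3}. It coincides with $\Theta(\eta)$ for $\eta\le\eta_*$. For $\eta>\eta_*$ the extremals of Theorem \ref{T.theta} do not belong to $H^2(\R^d)$, so $\Theta(\eta)$ is strictly larger.
\end{proof}

\begin{remark}
For $d=2$, the first inequality in \eqref{1.xie} is the tangent to $\Theta$ at the threshold $\eta_*=1/2$. At the other end of the range, \eqref{5.d2} gives a scale-invariant inequality of Brezis--Gallou\"et type \cite{BG}, valid on every planar open set:
$$
\|u\|^2_{L^\infty}\le\frac{\|\nabla u\|^2}{2\pi}\Big(\log\frac1\eta+\log\log\frac1\eta+1+\log2+o(1)\Big),\qquad \eta=\eta(u)\to0 .
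$$
Indeed, $\Theta/\eta=1/Y=(\beta+1+o(1))/(2\pi)$ and $1/\eta\sim e^\beta/(2\beta)$ as $\beta\to\infty$. A double logarithmic term of this kind was obtained for the torus in \cite{BDZ}.
\end{remark}

\begin{remark}
Our upper bounds use only that $A$ is nonnegative, self-adjoint and satisfies \eqref{3.dom}, and this class of operators is invariant under dilations. Consequently \eqref{3.main}, \eqref{1.ag} with the constant $C_d$, and \eqref{1.theta} for $\eta<1$ hold for every such operator, with $-\Delta u$ replaced by $Au$ and $\|\nabla u\|$ by $\|A^{1/2}u\|$. By the diamagnetic inequality (see \cite{HS}), this includes the Dirichlet realisations of $(i\nabla+\mathbf a)^2+V$ with real $\mathbf a\in L^2_{loc}$ and $0\le V\in L^1_{loc}$.
\end{remark}

\section{Appendix: exact formulas for $M(z)$}
Since $j(R)\ne0$, the function \eqref{2.G} is the only radial solution of $(-\Delta-z)G=\delta$ in $B_R$ that vanishes at $r=R$. This allows us to write it in closed form.

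\begin{lemma}
For $d=3$, the radius $R$ is the unique root of $p\tan pR+q\tanh qR=0$ in the interval $(\frac\pi{2p},\frac\pi p)$, and
\begin{equation}\label{A.3}
M(z)=\frac{p\coth qR}{4\pi}.
\end{equation}
For $d=2$, the radius $R$ is the first positive zero of $\Re I_0(\zeta r)$, where $\zeta=q-ip$, and
\begin{equation}\label{A.2}
M(z)=\frac{\pi-\arg z}{4\pi}-\frac1{2\pi}\Im\frac{K_0(\zeta R)}{I_0(\zeta R)} .
\end{equation}
In particular, with $r_0$ and $\nu$ as in \eqref{1.C},
\begin{equation}\label{A.i}
M(i)=\frac18-\frac{\ker r_0}{2\pi\bei r_0}\ \ (d=2),\qquad M(i)=\frac{\coth\nu}{4\sqrt2\,\pi}\ \ (d=3).
\end{equation}
\end{lemma}
\begin{proof}
Let $d=3$. Then $\Re j(r)$ is a positive multiple of
$$
p\sin pr\cosh qr+q\cos pr\sinh qr .
$$
The function $p\tan pr+q\tanh qr$ increases on $(\frac\pi{2p},\frac\pi p)$ from $-\infty$ to a positive value. Together with Lemma \ref{L.phase}, this identifies $R$. Next,
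$$
G(r)=\frac{\sin k(R-r)}{4\pi r\sin kR},\qquad g=-\frac{k\cot kR}{4\pi}.
$$
Since $\vartheta(R)=\pi/2$, we have $\sin kR=-i\tau k$ for some $\tau>0$. Taking imaginary parts gives $\cos pR\sinh qR=-\tau p$. Therefore $g=-i\cos(kR)/(4\pi\tau)$ and
$$
M=\Im g=-\frac{\cos pR\cosh qR}{4\pi\tau}=\frac{p\coth qR}{4\pi}.
$$

Let $d=2$. Then $j(r)=I_0(\zeta r)$ and
$$
G(r)=\frac1{2\pi}\Big(K_0(\zeta r)-\frac{K_0(\zeta R)}{I_0(\zeta R)}I_0(\zeta r)\Big).
$$
As $r\to0$, we have $\Im K_0(\zeta r)\to-\arg\zeta=(\pi-\arg z)/2$, which gives \eqref{A.2}.

Finally, let $z=i$, so that $p=q=1/\sqrt2$. For $d=3$ we get $qR=\nu$. For $d=2$ we have $\zeta=e^{-i\pi/4}$, and by the definition of the Kelvin functions
$$
I_0(\zeta r)=\ber r-i\bei r,\qquad K_0(\zeta r)=\ker r-i\kei r .
$$
Hence $R=r_0$ and $\Im\big(K_0(\zeta R)/I_0(\zeta R)\big)=\ker r_0/\bei r_0$. This proves \eqref{A.i}.
\end{proof}

\end{document}
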